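\documentclass[12pt]{amsart}
\usepackage{a4wide,amssymb,amsmath,amsthm,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
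\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Nm}{\mathrm{Nm}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\ep}{\epsilon}

\begin{document}
\title{Hilbert Eisenstein Series as Exact Theta Lifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li and Zhang showed that the Hilbert Eisenstein series of a Galois quartic CM field agree, to any prescribed order at $s=0$, with Doi-Naganuma lifts of Eisenstein series over $\Q$. We replace this approximation by an identity for all $s$, and determine the scalar factors that can appear in it. For biquadratic fields, every incoherent series is the exact lift of an incoherent series.
We then settle the non-Galois case, in which the Eisenstein series is never a Doi-Naganuma lift. If the discriminant of the real subfield of the reflex field is a sum of two squares, it is the exact theta lift to $\mathrm{O}(2,2)$ of a Klingen Eisenstein series on $\Sp_4$. Otherwise it is not such a lift from any symplectic group. The classification extends to all characters of finite order and all quadratic extensions of totally real fields.
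\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Fix a real quadratic field $F$, and put $G=\SL_2$ and $H=\mathrm{Res}_{F/\Q}G$. A Hecke character $\chi$ of $F$ of finite order and a standard section $\Phi$ of the principal series $I(s,\chi)$ give rise to the Hilbert Eisenstein series
\begin{equation}\label{eq:E}
E(h,\Phi,s):=\sum_{\gamma\in B(F)\backslash G(F)}\Phi(\gamma h,s).
\end{equation}
Of particular arithmetic interest is the character $\chi=\chi_{E/F}$ of a CM extension. This case includes Kudla's incoherent Eisenstein series \cite{Ku97}, which vanish at $s=0$, and whose derivatives there govern the CM values of Borcherds products \cite{GZ85,BY06,BKY12}.

The group $H$ is the spin group of a rational quadratic space $(V,d\cdot\det)$ of signature $(2,2)$, where $d\in\Q_{>0}$ is arbitrary. The lift of Doi and Naganuma \cite{DN69} is the theta lift from $G$ attached to $V$ \cite{Ku78}. On an Eisenstein series $E(g,\Xi,s)$ over $\Q$ it is given by
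\begin{equation}\label{eq:I}
I(h,\Xi,\varphi,s):=\int_{G(\Q)\backslash G(\A)}E(g,\Xi,s)\,\theta(g,h,\varphi)\,dg .
\end{equation}
In such integrals, the Schwartz function $\varphi$ will always be a polynomial times the Gaussian at infinity, and admissible in the sense of Definition \ref{def:adm}. The kernel is then rapidly decreasing.

Suppose that $E/\Q$ is Galois, so that $\chi=\chi_i\circ\Nm$ for exactly two Dirichlet characters $\chi_1,\chi_2$. The main theorem of Li and Zhang \cite[Theorem 1.1]{LZ25} provides, for given $\Phi$, $n\ge1$ and $C(s)$ analytic at $s=0$, a standard section $\Xi\in I(s,\chi_2)$ and a function $\varphi$ with
\begin{equation}\label{eq:LZ}
I(h,\Xi,\varphi,s)=C(s)E(h,\Phi,s)+O(s^n).
\end{equation}
These data depend on $n$. They come from an irreducibility argument like that of Bruinier, Li and Yang \cite{BLY22}, who realized coherent Eisenstein series of biquadratic fields as lifts of Hecke's cusp forms. Exact identities are proved in \cite{LZ25} for some particular sections attached to biquadratic fields. Kiefer \cite{Ki21} studied the lift of Eisenstein series for a fixed lattice of signature $(2,l)$, and proved surjectivity when it splits two hyperbolic planes, which no lattice in $V$ does. Over non-Galois quartic CM fields, Zhang \cite{Zh26} has identified certain cuspidal theta integrals as Doi-Naganuma lifts, and points out that his method does not reach the Eisenstein series.

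It is natural to ask whether the error term in \eqref{eq:LZ} and the Galois hypothesis can be removed. We answer both questions. Let $\Rc$ be the $\Cb$-algebra of functions generated by $s$ and $p^{\pm s}$ for all primes $p$, and let $\Gamma_\R(s)=\pi^{-s/2}\Gamma(s/2)$.

\begin{theorem}\label{thm:main}
Let $E/F$ be a CM extension with $E/\Q$ Galois, and $\Phi\in I(s,\chi_{E/F})$ a non-zero standard section. Let $S$ be the set of primes at which $\Phi$ is not spherical, $m$ the largest absolute value of a weight occurring in $\Phi$, and
$$C_\Phi(s):=d^{-s/2}\,\Gamma_\R(s+1+m)\,L^S(s+1,\chi_1).$$
For every $C\in\Rc\cdot C_\Phi$, there are a standard section $\Xi\in I(s,\chi_2)$ and $\varphi\in\Sc(V(\A))$ such that
\begin{equation}\label{eq:main}
I(h,\Xi,\varphi,s)=C(s)E(h,\Phi,s)
\end{equation}
for all $h\in H(\A)$, as meromorphic functions of $s\in\Cb$. If $\Phi$ is factorizable, then no other function $C$ occurs in such an identity.
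\end{theorem}

\begin{remark}
Since $C_\Phi(0)\ne0$, the functions in $\Rc\cdot C_\Phi$ have arbitrary Taylor polynomials at $s=0$. So Theorem \ref{thm:main} implies \eqref{eq:LZ}. The data $\Xi$ and $\varphi$ are explicit (see \eqref{eq:Xi} and \eqref{eq:cone}).
\end{remark}

In the example of \cite[Theorem 1.2]{LZ25}, the series over $\Q$ is itself incoherent. This can be arranged for all incoherent $\Phi$, provided that $\chi_2$ is quadratic, as it must be for incoherent sections to exist.

\begin{theorem}\label{thm:inc}
Suppose that $E/\Q$ is biquadratic and $\Phi$ is incoherent of weight $(\ell_1,\ell_2)$. Then \eqref{eq:main} holds with an incoherent section $\Xi$ of weight $\sgn(\ell_1\ell_2)\min(|\ell_1|,|\ell_2|)$ and some $C\in\Rc\cdot C_\Phi$ with $C(0)=1$. In particular,
$$E'(h,\Phi,0)=\int_{G(\Q)\backslash G(\A)}E'(g,\Xi,0)\,\theta(g,h,\varphi)\,dg .$$
\end{theorem}

The Galois hypothesis, on the other hand, cannot be dropped. To go beyond it, we allow $G$ in \eqref{eq:I} to be replaced by $\Sp_{2n}$, with $\varphi\in\Sc(V(\A)^n)$.

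\begin{theorem}\label{thm:nonGal}
Let $E=F(\sqrt\Delta)$ be a CM extension that is not Galois over $\Q$, and $\Phi\in I(s,\chi_{E/F})$ a non-zero standard section.
\begin{enumerate}
\item No non-zero Laurent coefficient of $E(h,\Phi,s)$, at any point, is the Doi-Naganuma lift of a function on $G(\Q)\backslash G(\A)$.
\item Suppose that $\Nm(\Delta)$ is a sum of two rational squares. Then \eqref{eq:main} holds for a Klingen Eisenstein series $E(g,\Xi,s)$ on $\Sp_4$ induced from a dihedral cusp form, with
$$C(s)=(p^s+p^{-s})^2\,d^{-s/2}\,\Gamma_\R(s+m)\,L^S(s,\eta),\qquad C(0)\neq0,$$
for a suitable prime $p$, odd $m\ge 1$, finite set $S$ and Dirichlet character $\eta$ of order $4$. The same is true for every function in $\Rc\cdot C$.
\item If $\Nm(\Delta)$ is not a sum of two rational squares, then (1) holds with $G$ replaced by $\Sp_{2n}$, for every $n$.
\end{enumerate}
\end{theorem}

\begin{remark}
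The real subfield of the reflex field of $E$ is $\Q(\sqrt{\Nm\Delta})$. Part (2) covers the non-Galois fields of discriminant $p^2q$ with primes $p\equiv q\equiv1\bmod4$, which were studied in \cite{BY06}. Over $\Q(\sqrt5)$, the element $\Delta=-(13+\sqrt5)/2$ of norm $41$ falls under (2), and $\Delta=-(4+\sqrt5)$ of norm $11$ falls under (3). We do not claim that the factor $C$ in (2) is the smallest possible.
\end{remark}

All of the proofs work over a totally real base field, and lead to the following classification. Here $\chi'$ is the Galois conjugate of $\chi$.

\begin{theorem}\label{thm:gen}
Let $F/k$ be a quadratic extension of totally real fields, $\chi$ a Hecke character of $F$ of finite order, and $\Phi\in I(s,\chi)$ a non-zero standard section. Put $Z=\{z\in\A_k^\times:z^2=1\}$. Consider \eqref{eq:main} over $k$ as an equation for $\Xi$, $\varphi$ and a meromorphic function $C\ne0$.
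\begin{enumerate}
\item It has a solution on $\SL_2$ if and only if $\chi=\chi'$.
\item If $\chi\ne\chi'$ and $\chi|_Z=1$, it has a solution with a Klingen Eisenstein series on $\Sp_4$.
\item If $\chi|_Z\neq1$, it has no solution on any $\Sp_{2n}$.
\end{enumerate}
\end{theorem}

\subsection*{Proof Strategy and Innovations}
As in \cite{LZ25}, unfolding turns \eqref{eq:main} into a matching problem for sections. The archimedean and unramified calculations are essentially those loc.\ cit. At the other places, we regard the section as a function on the primitive vectors of the isotropic cone, and extend it to a Schwartz function. This is an explicit use of the open stratum in Kudla's filtration of the Jacquet module \cite{Ku86}, and produces no error term. Theorem \ref{thm:inc} needs more, since $\Xi$ must now lie in one constituent of $I(0,\chi_2)$. We show that each local constituent generates $s\cdot I(s,\chi_2)$ near $s=0$, because certain Whittaker functions have a simple zero there.

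For $\Sp_4$, we compute a constant term of the theta kernel as in the tower property of Rallis \cite{Ra84}. The resulting section is a product of two factors. The first is a section of the kind already matched, taken at $s-1$. The second is independent of $s$, and is of the type that appears in the lift of Hecke's cusp forms in \cite{BLY22}. Schur orthogonality lets us cancel it without evaluating any ramified integral. The difference of the Hecke operators at two conjugate primes then serves twice. It annihilates the kernel on $\SL_2$, which gives the obstruction expected from base change. For the same reason it makes the kernel on $\Sp_4$ rapidly decreasing, in the manner of the regularization in \cite{KR94,Ic01}.

\section{Preliminaries}
From now on, $F/k$ is a quadratic extension of totally real fields, with conjugation $'$ and quadratic character $\chi_F$. We write $\A=\A_k$, and $\psi$ for its standard additive character. Places of $k$ and $F$ are denoted by $v$ and $u$. At finite places, $\Oc_v,\varpi_v,q_v$ have their usual meaning and $\Oc_{F,v}=\Oc_F\otimes\Oc_v$. Let $\Rc$ be the $\Cb$-algebra generated by $s$ and all $q_v^{\pm s}$. For a group $\mathrm G$ over $k$, put $[\mathrm G]=\mathrm G(k)\backslash\mathrm G(\A)$.

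\subsection{Groups and Measures}
Let $G_n=\Sp_{2n}$, $G=G_1$ and $H=\mathrm{Res}_{F/k}G$. We use the elements $m(a)=\smat a{}{}{{}^ta^{-1}}$ and $n(b)=\smat1b{}1$ of $G_n$, and $w=\smat{}1{-1}{}\in G$. The standard maximal compact subgroups of $G_n(\A)$ and $H(\A)$ are $K_n=\prod K_{n,v}$ and $K_H=\prod K_{H,v}$.

For $n=1,2$, let $P\subset G_n$ be the standard parabolic subgroup with Levi factor $\GL_1\times G_{n-1}$, and $U$ its unipotent radical. For $n=1$ it is the Borel subgroup $B$. For $n=2$ it is the Klingen parabolic. In that case we abbreviate $m(\diag(a,1))$ to $m(a)$, and
\begin{equation}\label{eq:U}
U=\left\{m\smat1y01\,n\smat{b_1}{b_2}{b_2}0\right\}.
\end{equation}
The measure $d^\times a$ on $\A^\times$ is $da/|a|$ at the real places, and gives each $\Oc_v^\times$ volume $1$. For $g=xm(a)g_1\kappa$ with $x\in U(\A)$, $g_1\in G_{n-1}(\A)$, $\kappa\in K_n$, we take $dg=|a|^{-2n}dx\,d^\times a\,dg_1\,d\kappa$. Compact groups and the quotients $[U]$, $k\backslash\A$ have volume $1$.

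\subsection{Hecke Characters}
Let $T$ be the torus of elements of norm $1$ in $F$. The group $[T]$ is compact, and $\alpha\mapsto\alpha/\alpha'$ maps $\A_F^\times$ onto $T(\A)$ with kernel $\A^\times$. For a character $\rho$ of $[T]$, put $\tilde\rho(\alpha)=\rho(\alpha/\alpha')$. We call $\rho$ unramified at $v$ if it is trivial on $T(k_v)\cap\Oc_{F,v}$.

\begin{lemma}\label{lem:char}
Let $\chi$ be a Hecke character of $F$ of finite order.
\begin{enumerate}
\item If $\chi=\chi'$, then $\chi=\eta\circ\Nm$ for a Hecke character $\eta$ of $k$ of finite order.
\item If $\chi|_Z=1$, then $\chi=(\eta\circ\Nm)\tilde\rho$ with $\eta$ of finite order. We can choose $\eta$, $\rho$ and a finite set $S$ of finite places, containing any given one, such that $\eta$ is totally odd, $\eta$ and $\rho$ are unramified outside $S$, and $L^S(0,\eta)\ne0$.
\item If $\chi$ belongs to $F(\sqrt\Delta)/F$, then $\chi|_Z=1$ if and only if $\Nm(\Delta)$ is a sum of two squares in $k$.
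\end{enumerate}
\end{lemma}

\begin{proof}
The maps $\alpha\mapsto\Nm\,\alpha$ and $\alpha\mapsto(\Nm\,\alpha,\alpha/\alpha')$ from $F^\times\backslash\A_F^\times$ to $[\GL_1]$ and $[\GL_1]\times[T]$ are proper. So a character is a pullback along one of them as soon as it is trivial on its kernel. In both cases $\eta^2=\chi|_{\A^\times}$ has finite order. The first kernel consists of the classes $\alpha/\alpha'$ by class field theory, which gives (1). By Hilbert 90, a class in the second kernel is represented by some $a\in\A^\times$ with $a^2\in k^\times$. Then $a^2$ is everywhere a local square, hence a square in $k$, and $a\in k^\times Z$. This gives a pair $(\eta,\rho)$ in (2).

Enlarge the given set to a set $S_1$ outside of which $F$, $\eta$ and $\rho$ are unramified. By weak approximation there is a character $\varepsilon=(\cdot,c)$, $c\in k^\times$, with $\eta_v\varepsilon_v\ne1$ for all $v\in S_1$ and $v\mid\infty$. As $\varepsilon\circ\Nm$ is trivial on $\A^\times$, it equals $\tilde\rho_\varepsilon$ for a character $\rho_\varepsilon$ of $[T]$, which is unramified wherever $F$ and $\varepsilon$ are. Replace $(\eta,\rho)$ by $(\eta\varepsilon,\rho\rho_\varepsilon)$, and add to $S_1$ the finite places where $\varepsilon$ ramifies to get $S$. Now $\eta$ is totally odd, so $L(0,\eta)\ne0$ by the functional equation. Since $\eta_v\neq1$ for all $v\in S$, also $L^S(0,\eta)\ne0$.

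In (3), we have $\prod_{u\mid v}(-1,\Delta)_u=(-1,\Nm\Delta)_v$, and the Hasse norm theorem applies.
\end{proof}

We will also use that a non-trivial unitary Hecke character of $F$ has mean value $0$ on the primes with respect to Dirichlet density, and that the primes split over $k$ have density $1$.

\subsection{Weil Representation}
Fix a totally positive $d\in k$, and let
$$V=\{x\in M_2(F):{}^tx=x'\},\qquad Q=d\cdot\det,\qquad h\cdot x=hx\,{}^th'\quad(h\in H).$$
Put $x_0=\smat1000$ and $L_v=V_v\cap M_2(\Oc_{F,v})$. We identify $\nu\in F$ with $\smat0\nu{\nu'}0$. These vectors form an anisotropic plane $V_0$ with $\SO(V_0)=T$ and $x_0^\perp=V_0\oplus kx_0$. We have
\begin{equation}\label{eq:act}
\smat\alpha*\gamma*\cdot x_0=\smat{\Nm\,\alpha}{\alpha\gamma'}{\alpha'\gamma}{\Nm\,\gamma},\qquad m(\alpha)\cdot\nu=\alpha\nu/\alpha',\qquad n(\beta)\cdot\nu=\nu+\mathrm{Tr}(\beta\nu')x_0 .
\end{equation}
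At a real place, write $x=\smat a{\nu_1}{\nu_2}b$ and $z_\pm=(a\pm b)\mp i(\nu_1\mp\nu_2)$, so that $Q=\frac{d_v}4(|z_+|^2-|z_-|^2)$. Let $\Sc(V_v)$ be the space of polynomials times the Gaussian $e^{-\pi d_v(|z_+|^2+|z_-|^2)/2}$. At finite places $\Sc(V_v)$ is the full Schwartz space. Let $\Sc(V(\A))$ be the restricted tensor product, and $\Sc(V(\A)^n)=\Sc(V(\A))^{\otimes n}$.

The Weil representation $\omega$ of $G_n(\A)\times H(\A)$ on Schwartz functions of $x=(x_1,\dots,x_n)\in V(\A)^n$ satisfies $\omega(h)\varphi(x)=\varphi(h^{-1}x)$ and
$$\omega(m(a))\varphi(x)=\chi_F(\det a)|\det a|^2\varphi(xa),\qquad\omega(n(b))\varphi(x)=\psi\big(\tfrac12\textstyle\sum b_{ij}(x_i,x_j)\big)\varphi(x).$$
The subspace $\Sc(V(\A)^n)$ is stable under $K_n\times K_H$ and consists of finite vectors for it. The theta kernel is $\theta(g,h,\varphi)=\sum_{x\in V^n}\omega(g,h)\varphi(x)$. Let $\omega_0$ and $\theta_0$ be the analogues for $V_0$ and $G\times T$. For a Schwartz function $\varphi$ on $V(\A)$, put $J\varphi(\nu)=\int_\A\varphi(\nu+yx_0)dy$. Then
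\begin{equation}\label{eq:J}
J\circ\omega(g,n(\beta)m(\alpha))=|\alpha|\,\omega_0(g,\alpha/\alpha')\circ J .
\end{equation}
For $\alpha$ and $\beta$ this follows from \eqref{eq:act}. For $g\in G(\A)$ it holds because integration over an isotropic line is an invariant functional for the Weil representation of the hyperbolic plane $V_0^\perp$.

\subsection{Eisenstein Series}
The space $I(s,\chi)$ consists of the smooth, $K_H$-finite functions with $\Phi(n(\beta)m(\alpha)h)=\chi(\alpha)|\alpha|^{s+1}\Phi(h)$. A section is \emph{standard} if its restriction to $K_H$ does not depend on $s$. It is \emph{factorizable} if it is a product of sections $\Phi_v$ over the places of $k$, each archimedean factor having a single weight $(\ell_1,\ell_2)$. A vector is \emph{spherical} at a finite place $v$ if it is fixed by $K_{H,v}$.

Let $\mu$ be a Hecke character of $k$ of finite order, and $n=1,2$. A standard section on $G_n$ with character $\mu$ is a $K_n$-finite function
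\begin{equation}\label{eq:sec}
\Xi(xm(a)g_1\kappa,s)=\mu(a)|a|^{s+n}\,\Xi_\kappa(g_1),
\end{equation}
where $\Xi_\kappa$ is a constant if $n=1$, and a cusp form on $[G]$ if $n=2$. The series $E(g,\Xi,s)=\sum_{\gamma\in P(k)\backslash G_n(k)}\Xi(\gamma g,s)$ is meromorphic in $s$ and holomorphic at $s=0$. It has moderate growth, locally uniformly in $s$ away from its poles \cite[IV.1]{MW95}. The same holds for \eqref{eq:E}.

Suppose now that $\chi=\chi_{E/F}$ for a CM extension. Let $R_u^\pm\subset I(0,\chi_u)$ be the space of functions $g\mapsto\omega(g)\phi(0)$, where $\phi$ is a Schwartz function on a binary space $(E_u,\alpha\Nm)$ with $\chi_u(\alpha)=\pm1$. At a real place, it is spanned by the weights of sign $\pm$. A non-zero factorizable standard section with $\Phi(0)\in\otimes_uR_u^{\ep_u}$ is called \emph{coherent} if $\prod\ep_u=1$, and \emph{incoherent} otherwise. The following facts are known, and apply equally over $k$.

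\begin{proposition}\label{prop:known}
\begin{enumerate}
\item \textup{\cite{KR92}} For finite $u$, we have $I(0,\chi_u)=R_u^+\oplus R_u^-$, with $R_u^-=0$ exactly when $\chi_u=1$. The non-zero summands are irreducible and inequivalent. Whittaker functionals for $n(b)\mapsto\psi(tb)$, $t\ne0$, vanish on $R_u^\ep$ unless $\chi_u(t)=\ep$.
\item \textup{\cite{KR88,Ku97}} The value $E(\cdot,\Phi,0)$ is non-zero for coherent $\Phi$, and zero for incoherent $\Phi$.
\end{enumerate}
\end{proposition}

\subsection{Hecke Operators}
Let $\Tc_u$ be the Hecke operator of the double coset of $m(\varpi_u)$ in $G(F_u)$. It has degree $q_u^2+q_u$. If $\chi_u$ is unramified, its eigenvalue on the spherical vector of $I(s,\chi_u)$ is
\begin{equation}\label{eq:eig}
q_u\big(\chi(\varpi_u)q_u^{-s}+\chi(\varpi_u)^{-1}q_u^{s}\big)+q_u-1 .
\end{equation}
If $v$ splits into $u$ and $u'$, put $D_v=q_v^{-1}(\Tc_u-\Tc_{u'})$. On sections of $I(s,\chi)$ that are spherical at $v$, it acts by
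\begin{equation}\label{eq:delta}
\delta_v(s)=(a-b)\big(q_v^{-s}-(ab)^{-1}q_v^s\big),\qquad a=\chi(\varpi_u),\quad b=\chi(\varpi_{u'}).
\end{equation}
Replacing $\chi$ by $\chi'$ changes the sign of $\delta_v$.

\begin{lemma}\label{lem:D}
\begin{enumerate}
\item The operator $D_v$ annihilates every $K_{H,v}$-invariant function on $V_v$.
\item If $\delta_v(s_0)=0$ for almost all split $v$, then either $\chi=\chi'$, or $\chi\chi'=1$ and $s_0=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) This is Gelfand's trick. We have $V_v=M_2(k_v)$, with $(h_1,h_2)\cdot x=h_1x\,{}^th_2$. Each $K_{H,v}$-orbit contains a diagonal matrix, so every invariant function is fixed by transposition. This applies to $\varphi$ and to $\Tc_u\varphi$. Since transposition interchanges $h_1$ and $h_2$, we get $\Tc_{u'}\varphi=\Tc_u\varphi$.

(2) Put $\lambda_1=\chi/\chi'$ and $\lambda_2=\chi\chi'|\cdot|^{2s_0}$. Then $(1-\lambda_1)(1-\lambda_2)$ vanishes on a set of primes of density $1$. If $\Re(s_0)\ne0$, the second factor never vanishes, so $\lambda_1=1$. Otherwise, taking mean values in $1+\lambda_1\lambda_2=\lambda_1+\lambda_2$ shows that $\lambda_1$ or $\lambda_2$ is trivial.
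\end{proof}

\subsection{Theta Lift of Eisenstein Series}
Let $n=1,2$, let $\eta$ be a Hecke character of $k$ of finite order, and put $\mu=\eta\chi_F$. We define $I(h,\Xi,\varphi,s)$ as in \eqref{eq:I}, integrating over $[G_n]$.

\begin{definition}\label{def:adm}
A function $\varphi\in\Sc(V(\A)^n)$ is \emph{admissible} if $\omega(g)\varphi(x)=0$ for all $g\in G_n(\A)$ and all $x$ with $x_1=0$.
\end{definition}

For $\varphi\in\Sc(V(\A))$, $\Re(s)>0$ and a cusp form $f$ on $[G]$, put
\begin{align*}
\Lambda_s(\varphi)(h)&:=\int_{\A^\times}\eta(a)|a|^{s+1}\varphi(ah^{-1}x_0)\,d^\times a,\\
\Psi(f,\varphi)(h)&:=\int_{[G]}f(g)\,\theta_0(g,1,J\omega(h)\varphi)\,dg .
\end{align*}
Then $\Lambda_s(\varphi)\in I(s,\eta\circ\Nm)$. We also write $\Lambda_s$ for its local factors. For $n=1$ and a constant $f$, put $\Bc_s(f,\varphi)=f\Lambda_s(\varphi)$. For $n=2$, put
$$\Bc_s(f,\varphi)(h):=\int_{\A^\times}\eta(a)|a|^s\int_{[G]}f(g_1)\sum_{\nu\in F}\int_\A\omega(g_1,h)\varphi(ax_0,\nu+yx_0)\,dy\,dg_1\,d^\times a .$$
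Since $g_1$ acts only in the second variable,
\begin{equation}\label{eq:prod}
\Bc_s(f,\varphi_1\otimes\varphi_2)=\Lambda_{s-1}(\varphi_1)\cdot\Psi(f,\varphi_2).
\end{equation}
For $n=1$, the formula in the next lemma is \cite[Lemma 2.4]{LZ25}.

\begin{lemma}\label{lem:unfold}
Let $\varphi$ be admissible and $\Xi$ a standard section with character $\mu$. Then $I(h,\Xi,\varphi,s)$ converges absolutely and is holomorphic wherever $E(g,\Xi,s)$ is. For $\Re(s)\gg0$, it equals $\sum_{\gamma\in B(F)\backslash G(F)}\Fc(\Xi,\varphi)(\gamma h)$, where
\begin{equation}\label{eq:F}
\Fc(\Xi,\varphi):=\int_{K_n}\Bc_s(\Xi_\kappa,\omega(\kappa)\varphi)\,d\kappa .
\end{equation}
\end{lemma}

\begin{proof}
An element of a Siegel set has the form $m(\diag(a_1,\dots,a_n))g_0$, with real numbers $a_1\ge\dots\ge a_n\ge1$ and $g_0$ in a fixed compact set. Only terms with $x_1\ne0$ occur in $\theta$, so it is $O(a_1^{-N})$ for all $N$. This proves the first claim. For $\Re(s)\gg0$, we may unfold the Eisenstein series and obtain
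$$I(h,\Xi,\varphi,s)=\int_{P(k)U(\A)\backslash G_n(\A)}\Xi(g,s)\,\theta_U(g,h,\varphi)\,dg,$$
with $\theta_U$ the constant term along $U$.

Let $n=2$. The integral over $b_1,b_2$ in \eqref{eq:U} keeps the terms with $Q(x_1)=(x_1,x_2)=0$. Then $x_1$ is a hermitian matrix of rank one. It is therefore uniquely of the form $a\gamma^{-1}x_0$, with $a\in k^\times$ and $\gamma$ in a set of representatives of $B(F)\backslash G(F)$. Also $x_2\in\gamma^{-1}(V_0\oplus kx_0)$. The variable $y$ in \eqref{eq:U} moves $x_2$ to $x_2+yx_1$, so
$$\theta_U(g,h,\varphi)=\sum_\gamma\sum_{a\in k^\times}\sum_{\nu\in F}\int_\A\omega(g,\gamma h)\varphi(ax_0,\nu+yx_0)\,dy .$$
For $n=1$, the same holds with $x_2$, $\nu$ and $y$ omitted. Now write $g=m(a)g_1\kappa$. The section, the Weil representation and the measure together contribute the factor $\eta(a)|a|^{s+2-n}$, and the sum over $k^\times$ unfolds the integral over $k^\times\backslash\A^\times$. This gives the formula, provided that the sum over $\gamma$ may be taken outside.

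To justify this, we use that $\varphi$ is $K_n$-finite to reduce to a single function $\Lambda_s(\varphi)$ or \eqref{eq:prod}. Insert absolute values into the integrals defining $\Lambda$ and $\Psi$. By \eqref{eq:J} and the compactness of $[T]$, the result is $O(|\alpha|^{\Re(s)+1})$ on $n(\beta)m(\alpha)K_H$. So its sum over $\gamma$ converges for $\Re(s)>1$.
\end{proof}

The average over $K_n$ in \eqref{eq:F} can always be undone by the choice of $\Xi$.

\begin{lemma}\label{lem:Xi}
For any $f$ and $\varphi\in\Sc(V(\A)^n)$, there is a standard section $\Xi$ with character $\mu$, such that each $\Xi_\kappa$ is a linear combination of translates of $f$ and $\Fc(\Xi,\varphi)=\Bc_s(f,\varphi)$. For $n=1$, the same holds locally.
\end{lemma}

\begin{proof}
Let $p=xm(a)g_1\in P(\A)\cap K_n$ act by $(\sigma(p)f)(g)=\mu(a)f(gg_1)$. The integral over $y$ in the definition of $\Bc_s$ is invariant under $U(\A)$. Changing the variables $a$ and $g_1$ then gives $\Bc_s(\sigma(p)f,\omega(p)\varphi)=\Bc_s(f,\varphi)$. Let $e=\sum_\tau\dim(\tau)\,\overline{\mathrm{tr}\,\tau}$, where $\tau$ runs through the finitely many $K_n$-types occurring in $\varphi$. Then $\int e(\kappa)\omega(\kappa)\varphi\,d\kappa=\varphi$. Put
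\begin{equation}\label{eq:Xi}
\Xi_\kappa:=\int_{P(\A)\cap K_n}e(p^{-1}\kappa)\,\sigma(p)f\,dp .
\end{equation}
Since $\Xi_{p\kappa}=\sigma(p)\Xi_\kappa$, this defines a standard section by \eqref{eq:sec}. Substituting $p\kappa$ for $\kappa$ turns \eqref{eq:F} into $\int e(\kappa)\Bc_s(f,\omega(\kappa)\varphi)d\kappa=\Bc_s(f,\varphi)$.
\end{proof}

\section{Matching Sections}
In this section $n=1$ and $\chi=\eta\circ\Nm$. Let $S$ be a finite set of finite places, and $m=(m_v)_{v\mid\infty}$ non-negative integers with $(-1)^{m_v}=\eta_v(-1)$. We say that a section is \emph{bounded by} $(S,m)$ if it is spherical outside $S$, and all its weights above $v$ have absolute value at most $m_v$. Put
$$C_{S,m}(s):=L^S(s+1,\eta)\prod_{v\mid\infty}d_v^{-s/2}\,\Gamma_\R(s+1+m_v).$$

\begin{theorem}\label{thm:match}
Let $\Phi\in I(s,\chi)$ be a standard section bounded by $(S,m)$.
\begin{enumerate}
\item For every $C\in\Rc\cdot C_{S,m}$, there is $\varphi\in\Sc(V(\A))$, spherical outside $S$, with $\Lambda_s(\varphi)=C(s)\Phi(s)$.
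\item Suppose that $\Phi\ne0$ is factorizable and $(S,m)$ is its smallest bound. If $\Lambda_s(\varphi)=C(s)\Phi(s)$ for some $\varphi\in\Sc(V(\A))$, then $C\in\Rc\cdot C_{S,m}$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}, and of existence in Theorem \ref{thm:gen}(1)]
Write $\chi=\eta\circ\Nm$, with $\eta=\chi_1$ for Theorem \ref{thm:main}, and take $\varphi$ from Theorem \ref{thm:match}(1). By Lemmas \ref{lem:unfold} and \ref{lem:Xi} and meromorphic continuation, \eqref{eq:main} follows once $\varphi$ is admissible. To arrange this, note that the functionals $\varphi\mapsto\omega(g)\varphi(0)$ are $H(\A)$-invariant.

If $\chi$ ramifies at some place, as $\chi_{E/F}$ does at infinity, then $I(s,\chi)$ has no non-zero $K_H$-fixed vector. So $\varphi-\int_{K_H}\omega(\kappa)\varphi\,d\kappa$ is admissible and has the same image under $\Lambda_s$. Otherwise, choose a finite place $u$ not above $S$. Then $(\Tc_u-q_u^2-q_u)\varphi$ is admissible, and by \eqref{eq:eig} this multiplies $C$ by a non-zero element of $\Rc$.

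Conversely, suppose that \eqref{eq:main} holds. Comparing the parts of exponent $s+1$ in the constant terms gives $\Fc(\Xi,\varphi)=C(s)\Phi(s)$ for $\Re(s)\gg0$. The left side is $\Lambda_s\big(\int_{K_1}\Xi_\kappa\,\omega(\kappa)\varphi\,d\kappa\big)$, so Theorem \ref{thm:match}(2) applies.
\end{proof}

\subsection{Archimedean Part}
Let $v$ be real. For $\ell=(\ell_1,\ell_2)$ with $(-1)^{\ell_i}=\eta_v(-1)$, let $\Phi^\ell$ be the standard section of weight $\ell$ with $\Phi^\ell(1)=1$. Put $\|\ell\|=\max(|\ell_1|,|\ell_2|)$.

\begin{lemma}\label{lem:arch}
The image $\Lambda_s(\Sc(V_v))$ is the $\Cb[s]$-module generated by the sections
$$d_v^{-s/2}\,\Gamma_\R(s+1+\|\ell\|)\,\Phi^\ell.$$
This generator is the image of a function of weight $-\sgn(\ell_1\ell_2)\min(|\ell_1|,|\ell_2|)$ under $K_{1,v}$.
\end{lemma}

\begin{proof}
If $\kappa\in K_{H,v}$ has components $\smat{\cos\theta_i}{\sin\theta_i}{-\sin\theta_i}{\cos\theta_i}$, then $z_\pm(a\kappa^{-1}x_0)=ae^{i(\theta_1\mp\theta_2)}$. Let $\varphi$ be the Gaussian times a monomial $z_+^{a_1}\bar z_+^{a_2}z_-^{b_1}\bar z_-^{b_2}$ of degree $j$. Define $\ell$ by $\ell_1-\ell_2=2(a_1-a_2)$ and $\ell_1+\ell_2=2(b_1-b_2)$. Then $\Lambda_s(\varphi)=0$ unless $(-1)^j=\eta_v(-1)$, in which case
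$$\Lambda_s(\varphi)=2\int_0^\infty a^{s+1+j}e^{-\pi d_va^2}\frac{da}a\cdot\Phi^\ell=d_v^{-(s+1+j)/2}\,\Gamma_\R(s+1+j)\,\Phi^\ell .$$
For given $\ell$, the possible degrees are $j=\|\ell\|+2r$ with $r\ge0$, and $\Gamma_\R(z+2r)/\Gamma_\R(z)$ is a polynomial of degree $r$. For $r=0$ we get the function of \cite[Lemma 4.2]{LZ25}. Its monomial is harmonic in $z_+$ and in $z_-$, so it has weight $|a_1-a_2|-|b_1-b_2|$ under $K_{1,v}$, as claimed.
\end{proof}

\subsection{Non-archimedean Part}
Let $v$ be finite. If $\eta_v$ is unramified, let $\Phi^0$ be the standard section equal to $1$ on $K_{H,v}$.

\begin{lemma}\label{lem:fin}
The image $\Lambda_s(\Sc(V_v))$ is the $\Cb[q_v^{\pm s}]$-module generated by the standard sections and, if $\eta_v$ is unramified, by $L_v(s+1,\eta)\Phi^0=\Lambda_s(1_{L_v})$.
\end{lemma}

\begin{proof}
Replacing $\varphi(x)$ by $\varphi(\varpi_v^{-1}x)$ multiplies $\Lambda_s(\varphi)$ by $\eta_v(\varpi_v)q_v^{-s-1}$, so the image is a module. For $\kappa\in K_{H,v}$, the vector $\kappa^{-1}x_0$ is primitive in $L_v$. This gives the value of $\Lambda_s(1_{L_v})$.

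Let $\Phi$ be standard. Choose $r\ge1$ such that $\Phi$ is fixed by the principal congruence subgroup $K(r)\subset K_{H,v}$ of level $\varpi_v^r$, and $\eta_v$ is trivial on $1+\varpi_v^r\Oc_v$. Put
\begin{equation}\label{eq:cone}
\varphi(x):=\begin{cases}\eta_v(a)^{-1}\Phi(\kappa)&\text{if }x\in a\kappa^{-1}x_0+\varpi_v^rL_v\text{ with }a\in\Oc_v^\times,\ \kappa\in K_{H,v},\\0&\text{otherwise.}\end{cases}
\end{equation}
To see that this is well defined, suppose that $(a,\kappa)$ and $(a_1,\kappa_1)$ give the same coset, and write $\kappa_1\kappa^{-1}=\smat\alpha*\gamma*$. By \eqref{eq:act}, we have $\Nm\,\alpha\equiv a_1/a$ and $\alpha'\gamma\equiv0$ modulo $\varpi_v^r$. So $\alpha$ is a unit, $\gamma\equiv0$, and $\kappa_1\in n(\beta)m(\alpha)\kappa K(r)$ for some $\beta$. Hence $\Phi(\kappa_1)=\eta_v(\Nm\,\alpha)\Phi(\kappa)=\eta_v(a_1/a)\Phi(\kappa)$, as required. The support of $\varphi$ consists of primitive vectors. Therefore only $a\in\Oc_v^\times$ contributes to $\Lambda_s(\varphi)(\kappa)$, and $\Lambda_s(\varphi)=\Phi(s)$.

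Finally, an arbitrary $\varphi$ is the sum of $\varphi(0)1_{L_v}$ and a function vanishing near $0$. The first summand is killed by $\Lambda_s$ if $\eta_v$ is ramified. For the second, only finitely many values of $|a|$ contribute on $K_{H,v}$, so its image is a combination of standard sections with coefficients in $\Cb[q_v^{\pm s}]$.
\end{proof}

That the factor $L_v(s+1,\eta)$ is available only for spherical sections was observed in \cite[\S4.2]{LZ25}.

\subsection{Proof of Theorem \ref{thm:match}}
For (1), we may assume by linearity that $\Phi$ is factorizable and $C/C_{S,m}$ is a monomial in $s$ and the $q_v^{\pm s}$. Lemmas \ref{lem:arch} and \ref{lem:fin} then provide the local factors of $\varphi$, almost all equal to $1_{L_v}$. Averaging over $K_{H,v}$ makes them spherical for $v\notin S$.

For (2), choose linear forms $\lambda_v$ on functions on $K_{H,v}$ as follows. For $v\mid\infty$, take the Fourier coefficient at the weight of $\Phi_v$. For $v\in S$, the function $\Phi_v$ is not constant, and we take the difference of the evaluations at two points where its values differ. At all other places, evaluate at $1$. Then $\lambda=\otimes\lambda_v$ takes a non-zero constant value on $\Phi$, and $\lambda_v$ kills constant functions for $v\in S$. By the two lemmas, $\lambda(\Lambda_s(\varphi))\in\Rc\cdot C_{S,m}$ for every pure tensor $\varphi$, hence for every $\varphi$. So $C\in\Rc\cdot C_{S,m}$.\qed

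\section{Incoherent Sections}
In this section, $E/F$ is a CM extension with $E/k$ biquadratic. Thus $\chi=\chi_{E/F}=\eta\circ\Nm$, and both $\eta$ and $\mu=\eta\chi_F$ are totally odd and quadratic. The local factor of \eqref{eq:F} is
$$\Fc_v(\xi,\varphi)=\int_{K_{1,v}}\xi(\kappa,s)\,\Lambda_s(\omega(\kappa)\varphi)\,d\kappa,\qquad\xi\in I(s,\mu_v).$$
Let $R_v^\pm$ be the constituents of $I(0,\mu_v)$. The main step is the following local statement.

\begin{proposition}\label{prop:inc}
Let $v$ be finite, and $\Phi_v$ a standard section with $\Phi_v(0)\in\otimes_{u\mid v}R_u^{\ep_u}$. There are a sign $\ep$, a standard section $\Xi_v$ with $\Xi_v(0)\in R_v^\ep$, and $\varphi_v\in\Sc(V_v)$, such that $\Fc_v(\Xi_v,\varphi_v)=c_v(s)\Phi_v(s)$ with $c_v\in\Cb[q_v^{\pm s}]$ and $c_v(0)\ne0$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:inc}]
Let $(S,m)$ be the smallest bound of $\Phi$. Outside a finite set $\Sigma\supset S$, the characters are unramified, $\varphi_v=1_{L_v}$ is fixed by $K_{1,v}$, and the section $\Xi_v$ equal to $1$ on $K_{1,v}$ lies in $R_v^+$. We use these data there, and Proposition \ref{prop:inc} at $v\in\Sigma$. For $v\mid\infty$, take $\varphi_v$ from the last sentence of Lemma \ref{lem:arch}, and $\Xi_v$ of the opposite weight. This $\varphi_v$ transforms by a non-trivial character of $K_{H,v}$, so $\varphi=\otimes\varphi_v$ is admissible. Lemma \ref{lem:unfold} now gives \eqref{eq:main} with $C=C_{\Sigma,m}\prod_{v\in\Sigma}c_v\in\Rc\cdot C_{S,m}$. We have $C(0)\ne0$, and can rescale $\varphi$ to make $C(0)=1$.

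By construction, $\Xi$ is either coherent or incoherent. Change the sign of one weight of $\Phi$, above a real place $v$, to obtain a coherent section $\Phi^\flat$. The same finite data give $I(h,\Xi^\flat,\varphi^\flat,s)=C(s)E(h,\Phi^\flat,s)$, where $\Xi^\flat$ differs from $\Xi$ only by the sign of its weight at $v$. By Proposition \ref{prop:known}(2), the right side is non-zero at $s=0$, and so $\Xi^\flat$ is coherent. Hence $\Xi$ is incoherent. Differentiating \eqref{eq:main} at $s=0$ gives the last assertion.
\end{proof}

If $\mu_v=1$, then $R_v^+=I(0,\mu_v)$, and Proposition \ref{prop:inc} follows from Lemmas \ref{lem:fin} and \ref{lem:Xi}. For the rest of this section we fix a finite place with $\mu_v\ne1$, and often omit $v$.

\subsection{Sections Supported on the Big Cell}
Put $X=q^{-s}$, and let $\Rc_0$ be the localization of $\Cb[X]$ at $X=1$. Let $\Ic_G$ be the space of sections of $I(s,\mu)$ that are $\Rc_0$-linear combinations of standard ones. It is a smooth $\Rc_0[G(k_v)]$-module, with $\Ic_G/(X-1)\Ic_G=I(0,\mu)$. For $t\in k_v^\times$, the Whittaker coefficient
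$$W_t(\xi):=\lim_{r\to\infty}\int_{|b|\le q^r}\xi(wn(b),s)\psi(-tb)\,db$$
lies in $\Rc_0$ and is locally constant in $t$, as the limit stabilizes locally uniformly.

For a non-empty compact open set $A\subset k_v^\times$, let $e_A$ be the Schwartz function with $\int e_A(b)\psi(-tb)db=1_A(t)$. Let $\xi_A\in\Ic_G$ be the section with $\xi_A(1)=0$ and $\xi_A(wn(b))=e_A(b)$. For $\xi\in\Ic_G$, the section
$$(p_A\xi)(g):=\int_{k_v}e_A(-b)\,\xi(gn(b))\,db$$
is a finite linear combination of translates of $\xi$. It vanishes at $1$, since $\int e_A=0$, and it satisfies $W_t(p_A\xi)=1_A(t)W_t(\xi)$. By Fourier inversion, a section vanishing at $1$ is determined by its Whittaker coefficients. Therefore
\begin{equation}\label{eq:pA}
p_A\xi=W_t(\xi)\,\xi_A\qquad\text{if }W_t(\xi)\text{ is constant for }t\in A.
\end{equation}
Put $k^\ep=\{t\in k_v^\times:\mu(t)=\ep\}$, and let $\Nc^\ep\subset\Ic_G$ be the $\Rc_0[G(k_v)]$-submodule generated by the $\xi_A$ with $A\subset k^\ep$.

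\begin{lemma}\label{lem:N}
We have $\Nc^\ep=\{\xi\in\Ic_G:\xi(0)\in R^\ep\}$.
\end{lemma}

\begin{proof}
Let $A\subset k^\ep$. At $s=0$, the operator $p_A$ kills $R^{-\ep}$ by Proposition \ref{prop:known}(1). It preserves $R^\ep$ and fixes $\xi_A$, so $\xi_A(0)\in R^\ep$. By irreducibility, the image of $\Nc^\ep$ in $I(0,\mu)$ is $R^\ep$. It remains to show that $\Nc^\ep$ contains $(X-1)\Ic_G$.

Choose $\xi\in\Nc^\ep$ with $\xi(1,0)\ne0$. For large $|b|$ we have $\xi(wn(b),s)=\mu(-b)|b|^{-s-1}\xi(1,s)$. When $\Re(s)<0$, the difference of the two sides is an integrable function of $b$ with compact support, so its Fourier transform is a constant $a(s)$ near $0$. Hence for all sufficiently small $t$,
$$W_t(\xi)=a(s)+\mu(t)|t|^sb(s),\qquad b(s):=\xi(1,s)\int_{k_v}\mu(y)|y|^{-s-1}\psi(y)\,dy .$$
By Tate's local functional equation, the last integral (a principal value) is $L_v(-s,\mu)/L_v(1+s,\mu)$ up to a unit of $\Cb[X^{\pm1}]$. As $\mu\neq1$, the function $b(s)$ is regular and non-zero at $s=0$. So $a(s)$ is regular there too. For small $t\in k^{-\ep}$, the function $W_t(\xi)$ vanishes at $s=0$, with derivative
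$$a'(0)-\ep\big(b'(0)+b(0)\log|t|\big).$$
This is non-zero once $|t|$ is small enough. For such a $t$, the coefficient $W_t(\xi)$ is $X-1$ times a unit of $\Rc_0$. By \eqref{eq:pA}, we get $(X-1)\xi_A\in\Nc^\ep$ for a small neighborhood $A\subset k^{-\ep}$ of $t$.

The submodule $\Nc'=\{\xi\in\Ic_G:(X-1)\xi\in\Nc^\ep\}$ thus contains $\Nc^\ep$ and this $\xi_A$. Since $0\neq\xi_A(0)\in R^{-\ep}$, it maps onto $I(0,\mu)$. The same holds for the invariants under any compact open subgroup, and those of $\Ic_G$ are finitely generated over $\Rc_0$. Nakayama's lemma gives $\Nc'=\Ic_G$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:inc}}
Define $\Ic_H$ like $\Ic_G$, using $I(s,\chi_v)$. By Lemmas \ref{lem:fin} and \ref{lem:Xi}, the $\Rc_0$-linear map $\Fc_v:\Ic_G\otimes\Sc(V_v)\to\Ic_H$ is well defined and surjective. Let $Y^\ep$ be the image of $\Nc^\ep\otimes\Sc(V_v)$, which is stable under $H(k_v)$. Lemma \ref{lem:N} gives
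$$Y^++Y^-=\Ic_H,\qquad Y^\pm\supset(X-1)\Ic_H .$$
The representation $I(0,\chi_v)$ is semisimple and multiplicity-free. So its irreducible summand $\otimes_{u\mid v}R_u^{\ep_u}$ lies in the image of one $Y^\ep$, and then $\Phi_v\in Y^\ep$.

We still have to produce a single standard section. The function $g\mapsto\Lambda_s(\omega(g)\varphi)(h)$ lies in $I(-s,\mu^{-1})$, and $\Fc_v$ is its usual pairing with $I(s,\mu)$. This pairing is $G(k_v)$-invariant, and is a constant $c>0$ times the integral over the elements $wn(b)$. Hence
\begin{equation}\label{eq:FA}
\Fc_v(\xi_A,\varphi)=c\,\Lambda_s\big(\omega(w)(1_A(-Q)\varphi)\big).
\end{equation}
By invariance, $Y^\ep$ is spanned over $\Rc_0$ by these sections with $A\subset k^\ep$. Each has the form $\Lambda_s(\omega(w)\varphi)$ with $-Q(\mathrm{supp}\,\varphi)\subset k^\ep$. Replacing $\varphi(x)$ by $\varphi(\varpi^jx)$ preserves this condition, and multiplies the section by a non-zero constant times $X^j$. After clearing denominators, we therefore find one such $\varphi$ with
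$$\Lambda_s(\omega(w)\varphi)=c_v(s)\Phi_v(s),\qquad c_v\in\Cb[X^{\pm1}],\quad c_v|_{s=0}\ne0 .$$
Dilating once more with $j\gg0$, we may assume that $|Q|$ is so large on the support of $\varphi$ that $A:=-Q(\mathrm{supp}\,\varphi)+\Oc_v^\perp$ lies in $k^\ep$. Here $\Oc_v^\perp$ is the dual of $\Oc_v$ under $\psi$. Then $e_A$ is supported in $\Oc_v$. Since $wn(b)\in K_{1,v}$ for $b\in\Oc_v$, the section $\xi_A$ is standard. By \eqref{eq:FA}, we can take $\Xi_v=\xi_A$ and $\varphi_v=c^{-1}\varphi$.\qed

\section{Theta Lifts in Higher Genus}
We turn to characters with $\chi\ne\chi'$. The first result gives the obstructions. It applies to every convergent theta integral, and also to every regularized one that is linear in the Schwartz function.

\begin{proposition}\label{prop:no}
Let $\Phi\in I(s,\chi)$ be standard, and $\Ec\ne0$ a Laurent coefficient of $E(h,\Phi,s)$ at $s=s_0$. Suppose that $\Ec$ is a finite sum of functions $h\mapsto\lambda(\omega(h)\varphi)$, where $\varphi$ is a Schwartz function on $V(\A)^n$ and $\lambda$ is a linear form on the span of its $H(\A)$-translates. Then $\chi|_Z=1$. If $n=1$, then either $\chi=\chi'$, or $\chi\chi'=1$ and $s_0=0$.
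\end{proposition}

\begin{proof}
For $z\in Z$, the central element $m(z)\in H(\A)$ acts trivially on $V(\A)$, and acts on $\Ec$ by $\chi(z)$. This proves the first claim. Let $n=1$. At almost all split places $v$, the section and the Schwartz functions are spherical, and $D_v\Ec=0$ by Lemma \ref{lem:D}(1). Expanding $D_vE(h,\Phi,s)=\delta_v(s)E(h,\Phi,s)$ at $s_0$ shows that a power of $D_v-\delta_v(s_0)$ also kills $\Ec$. So $\delta_v(s_0)=0$, and Lemma \ref{lem:D}(2) applies.
\end{proof}

The second result shows that there is no further obstruction on $\Sp_4$.

\begin{theorem}\label{thm:two}
Suppose that $\chi\ne\chi'$ and $\chi|_Z=1$, and let $\Phi\in I(s,\chi)$ be standard. Choose $\eta,\rho,S$ as in Lemma \ref{lem:char}(2) with $\Phi$ spherical outside $S$, and a finite split place $v\notin S$. There are odd positive integers $m=(m_{v'})_{v'\mid\infty}$ with the following property. For each $c\in\Rc$, there are an admissible $\varphi\in\Sc(V(\A)^2)$ and a standard section $\Xi$ on $G_2$, induced from $\eta\chi_F$ and a dihedral cusp form attached to $\rho$, such that
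$$I(h,\Xi,\varphi,s)=c(s)\,\delta_v(s)^2\,C_{S,m}(s-1)\,E(h,\Phi,s).$$
\end{theorem}

\begin{proof}[Proof of Theorems \ref{thm:nonGal} and \ref{thm:gen}]
The negative assertions of Theorem \ref{thm:gen} follow from Proposition \ref{prop:no}, applied to the value at a generic point $s_0$. Its part (2) follows from Theorem \ref{thm:two}, since Lemma \ref{lem:D}(2) provides a place $v\notin S$ with $\delta_v\not\equiv0$.

In Theorem \ref{thm:nonGal}, the character is quadratic and $\chi\ne\chi'$, so also $\chi\chi'\ne1$. Thus (1) and (3) follow from Proposition \ref{prop:no} and Lemma \ref{lem:char}(3). For (2), take a split prime $p\notin S$ with $a\neq b$ in \eqref{eq:delta}. Then $\delta_p(s)^2=4(p^s+p^{-s})^2$, and $L^S(0,\eta)\ne0$ gives $C(0)\neq0$. Finally $\eta^2=\chi|_{\A^\times}=(\cdot,\Nm\Delta)$ has order $2$, because $\Nm\Delta$ is not a square.
\end{proof}

\subsection{Dihedral Cusp Forms}
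Keep the notation of Theorem \ref{thm:two}. We have $\chi'=(\eta\circ\Nm)\tilde\rho^{-1}$, so $\rho\ne\rho^{-1}$. For any character $\tau$ of $[T]$ and Schwartz function $\phi$ on $V_0(\A)$, put
$$\vartheta(g,\phi,\tau):=\int_{[T]}\theta_0(g,t,\phi)\,\tau(t)^{-1}dt .$$
These are the classical dihedral forms \cite{ST69}. They are cuspidal for $\tau\neq1$. At almost all places that split in $F$, say into $u$ and $u'$, the form $\vartheta(\cdot,\phi,\tau)$ is a Hecke eigenform with eigenvalue $q_u(\tilde\tau(\varpi_u)+\tilde\tau(\varpi_u)^{-1})+q_u-1$.

\begin{lemma}\label{lem:Psi}
There is $\phi_0\in\Sc(V(\A))$, spherical outside $S$, such that the cusp form $f=\overline{\vartheta(\cdot,J\phi_0,\rho)}$ has the following property. We have $\Psi(f,\cdot)=\Psi^++\Psi^-$ for $K_H$-equivariant linear maps $\Psi^\pm:\Sc(V(\A))\to I(0,\tilde\rho^{\pm1})$, and $\Psi^+(\phi_0)(1)\ne0$.
\end{lemma}

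\begin{proof}
The vectors of $V_0$ with $Q=-d$ form the set $T(k)$. So for $\phi_0=\otimes\phi_{0,v}$, the Fourier coefficient of index $-d$ of $\vartheta(\cdot,J\phi_0,\rho)$ at $g=1$ is the product over all places of
$$\int_{T(k_v)}\int_{k_v}\phi_{0,v}(t+yx_0)\,\rho_v(t)\,dy\,dt .$$
For finite $v\notin S$ we take $\phi_{0,v}=1_{L_v}$, and this integral is the volume of $(T(k_v)\cap\Oc_{F,v})\times\Oc_v$. At each remaining place, it is a non-zero tempered distribution. Since $\Sc(V_v)$ is dense in the Schwartz space, we can choose $\phi_{0,v}$ on which it does not vanish. Then $f\ne0$.

For $\varphi\in\Sc(V(\A))$ and $h\in H(\A)$, consider the continuous function
$$t\mapsto\int_{[G]}f(g)\,\theta_0(g,t,J\omega(h)\varphi)\,dg$$
on $[T]$. Its Fourier coefficient at $\tau$ is $\int_{[G]}f(g)\vartheta(g,J\omega(h)\varphi,\tau)dg$. The Hecke operators are self-adjoint, so this can be non-zero only if $\tilde\tau+\tilde\tau^{-1}=\tilde\rho+\tilde\rho^{-1}$ on a set of primes of density $1$. Multiplying by $\tilde\rho^{-1}$ and taking mean values gives $\tau=\rho^{\pm1}$. Let $\Psi^\pm(\varphi)(h)$ be these two coefficients. Their sum is the value at $t=1$, which is $\Psi(f,\varphi)(h)$. By \eqref{eq:J}, we have $\Psi^\pm(\varphi)\in I(0,\tilde\rho^{\pm1})$. Finally $\Psi^+(\phi_0)(1)=\int_{[G]}|f|^2\ne0$.
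\end{proof}

\subsection{Proof of Theorem \ref{thm:two}}
Take $f$ and $\phi_0$ from Lemma \ref{lem:Psi}. The $K_H$-translates of $\phi_0$ span a finite dimensional space of functions that are spherical outside $S$. Let $\phi_1,\dots,\phi_r$ be an orthonormal basis of it for an invariant inner product. For $\kappa\in K_H$, the $\omega(\kappa)\phi_j$ form another orthonormal basis. Hence
$$N:=\sum_{j=1}^r|\Psi^+(\phi_j)(\kappa)|^2$$
is the squared norm of the linear form $\phi\mapsto\Psi^+(\phi)(1)$. It is positive and independent of $\kappa$. The functions
$$\Phi_j(\kappa):=N^{-1}\,\Phi(\kappa)\,\overline{\Psi^+(\phi_j)(\kappa)}$$
on $K_H$ are $K_H$-finite and transform on the left by $\chi\tilde\rho^{-1}=\eta\circ\Nm$. So they define standard sections $\Phi_j\in I(s,\eta\circ\Nm)$, spherical outside $S$. Choose $m$ such that all of them are bounded by $(S,m)$. Its entries are odd, since $\eta$ is totally odd. We have
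$$\sum_j\Phi_j(s-1)\,\Psi^+(\phi_j)=\Phi(s),$$
because both sides lie in $I(s,\chi)$ and agree on $K_H$. Similarly, $\Phi^-(s):=\sum_j\Phi_j(s-1)\Psi^-(\phi_j)$ is a section of $I(s,\chi')$, spherical outside $S$.

Let $c\in\Rc$. Theorem \ref{thm:match}(1) gives functions $\varphi_j$, spherical outside $S$, with $\Lambda_{s-1}(\varphi_j)=c(s)C_{S,m}(s-1)\Phi_j(s-1)$. By \eqref{eq:prod}, the function $\varphi^{(c)}:=\sum_j\varphi_j\otimes\phi_j$ satisfies
$$\Bc_s(f,\varphi^{(c)})=c(s)\,C_{S,m}(s-1)\,(\Phi+\Phi^-).$$
It remains to remove $\Phi^-$ and to achieve admissibility. Put
$$\varphi:=D_v\varphi^*,\qquad\varphi^*:=\tfrac12\big(D_v\varphi^{(c)}+\varphi^{(c\delta_v)}\big).$$
The map $\Bc_s(f,\cdot)$ commutes with $D_v$, which acts on $\Phi$ by $\delta_v(s)$ and on $\Phi^-$ by $-\delta_v(s)$. Therefore
$$\Bc_s(f,\varphi)=c(s)\,\delta_v(s)^2\,C_{S,m}(s-1)\,\Phi(s).$$
For each $g\in G_2(\A)$, the function $x_2\mapsto\omega(g)\varphi^*(0,x_2)$ on $V(\A)$ is $K_{H,v}$-invariant. Its image under $D_v$ is $\omega(g)\varphi(0,\cdot)$, which vanishes by Lemma \ref{lem:D}(1). So $\varphi$ is admissible, and Lemmas \ref{lem:Xi} and \ref{lem:unfold} complete the proof.\qed

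\end{document}
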